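\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jn}{\langle\nabla\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\title[The strong coupling limit: a short proof]{A short proof of the strong coupling limit for the Dirac-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

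\begin{document}

\begin{abstract}
Lampart, Le Treust, Rota Nodari and Sabin derived a cubic Dirac equation from the Dirac-Klein-Gordon system with heavy, strongly coupled fields. We give a short proof of their theorem, based on the Sobolev product rule, Gronwall's lemma and translation invariance. It also yields convergence in the Sobolev norm of the initial data. After a factorization of the density matrix, the same proof covers the many-body problem, with no positivity assumption.
\end{abstract}

\maketitle

\section{Introduction}

In the relativistic mean-field description of nuclei~\cite{Ring}, nucleons interact through meson fields whose masses and coupling constants are both large. It is customary to replace these fields by a contact interaction. Lampart, Le Treust, Rota Nodari and Sabin~\cite{LLRS} justified this for the time-dependent problem, first for one spinor and then for a density matrix. The purpose of this note is to prove both of their theorems by a single, shorter argument.

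\subsection{The one-body problem}

Let $\beta,\alpha_1,\alpha_2,\alpha_3$ be the Dirac matrices. They are Hermitian $4\times4$ matrices that anticommute and square to the identity. Put $D=-i\bm\alpha\cdot\nabla+\beta m$. A spinor $\Psi:\R\times\R^3\to\C^4$ is coupled to a real scalar field $S$ and a real vector field $\omega=(V,\bm\omega)$ by
\begin{equation}\label{eq:orig}
\left\{\begin{aligned}
&i\partial_t\Psi=(D+\beta S+V-\bm\alpha\cdot\bm\omega)\Psi,\\
&(\partial_t^2-\Delta+m_\sigma^2)S=-g_\sigma^2\langle\Psi,\beta\Psi\rangle_{\C^4},\\
&(\partial_t^2-\Delta+m_\omega^2)\omega=g_\omega^2\big(|\Psi|^2,\langle\Psi,\bm\alpha\Psi\rangle_{\C^4}\big).
\end{aligned}\right.
\end{equation}
We fix $\gamma_\sigma,\gamma_\omega\geq0$ and take $g_\sigma^2=\gamma_\sigma m_\sigma^2$ and $g_\omega^2=\gamma_\omega m_\omega^2$. It is convenient to collect the fields in one vector $\phi=(S,V,\bm\omega)\in\R^5$ and to set
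\begin{gather*}
W(\phi)=\beta S+V-\bm\alpha\cdot\bm\omega,\qquad
M=\operatorname{diag}(m_\sigma,m_\omega,m_\omega,m_\omega,m_\omega),\\
(A_\nu)_{\nu=1}^5=(-\gamma_\sigma\beta,\ \gamma_\omega\mathrm{Id},\ \gamma_\omega\bm\alpha),\qquad
\rho(\Psi)=\big(\langle\Psi,A_\nu\Psi\rangle_{\C^4}\big)_{\nu=1}^5 .
\end{gather*}
Then~\eqref{eq:orig} reads
\begin{equation}\label{eq:dkg}
i\partial_t\Psi=\big(D+W(\phi)\big)\Psi,\qquad
(\partial_t^2-\Delta+M^2)\phi=M^2\rho(\Psi).
\end{equation}
As $\mu:=\min\{m_\sigma,m_\omega\}\to\infty$, the second equation formally becomes $\phi=\rho(\Psi)$. This leaves the cubic Dirac equation
\begin{equation}\label{eq:nld}
i\partial_t\Psi_\nl=\big(D+W(\rho(\Psi_\nl))\big)\Psi_\nl .
\end{equation}

\begin{theorem}\label{thm:one}
Let $s>\frac52$, $\Psi_\ini\in H^s(\R^3,\C^4)$ and $(\phi_\ini,\dot\phi_\ini)\in H^s(\R^3,\R^5)\times H^{s-1}(\R^3,\R^5)$. Denote by $(\Psi,\phi)$ the maximal $H^s$-solution of~\eqref{eq:dkg} with $(\Psi,\phi,\partial_t\phi)|_{t=0}=(\Psi_\ini,\phi_\ini,\dot\phi_\ini)$, and by $\Psi_\nl$ the maximal $H^s$-solution of~\eqref{eq:nld} with $\Psi_\nl(0)=\Psi_\ini$. Let $(-T_{\min},T_{\max})$ and $(-T^\nl_{\min},T^\nl_{\max})$ be their intervals of existence. Then
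\begin{equation}\label{eq:lifespan}
\liminf_{m_\sigma,m_\omega\to\infty}T_{\min/\max}\geq T^\nl_{\min/\max},
\end{equation}
and, whenever $0<T_1<T^\nl_{\min}$ and $0<T_2<T^\nl_{\max}$,
\[
\lim_{m_\sigma,m_\omega\to\infty}\|\Psi-\Psi_\nl\|_{\cC([-T_1,T_2],H^s)}=0 .
\]
\end{theorem}

This contains \cite[Theorem~1]{LLRS}, which has the same hypotheses and gives convergence in $H^{s'}$ for $s'<s$. The rate obtained there is also recovered, see Remark~\ref{rk:rate}. We know of no other proof of that theorem. Related singular limits are treated in~\cite{SW,MN,BSSZ}, and the elimination of a heavy scalar field from a system of wave equations is studied in~\cite{RW}.

\subsection{The many-body problem}

Write $\jn=(1-\Delta)^{1/2}$, and let $\gS^p$ be the Schatten classes on $L^2(\R^3,\C^4)$. Density matrices are taken in the space $\gH^s$ of operators for which
\[
\|\Gamma\|_{\gH^s}=\|\jn^s\Gamma\jn^s\|_{\gS^2}<\infty .
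\]
The source of the fields is now $\rho[\Gamma](x)=\big(\Tr_{\C^4}A_\nu\Gamma(x,x)\big)_{\nu=1}^5$, where $\Gamma(x,y)$ is the integral kernel of $\Gamma$. The coupled system and its formal limit are
\begin{gather}
i\partial_t\Gamma=[D+W(\phi),\Gamma],\qquad(\partial_t^2-\Delta+M^2)\phi=M^2\rho[\Gamma],\label{eq:dkg-mb}\\
i\partial_t\Gamma_\nl=[D+W(\rho[\Gamma_\nl]),\Gamma_\nl].\label{eq:nld-mb}
\end{gather}

\begin{theorem}\label{thm:many}
Let $s>\frac52$, let $\Gamma_\ini\in\gH^s$ be self-adjoint, and let $(\phi_\ini,\dot\phi_\ini)$ be as in Theorem~\ref{thm:one}. Let $(\Gamma,\phi)$ and $\Gamma_\nl$ be the maximal solutions of~\eqref{eq:dkg-mb} and~\eqref{eq:nld-mb} with these data, with values in $\gH^s\times H^s$ and $\gH^s$. Then their existence times satisfy~\eqref{eq:lifespan} and, whenever $0<T_1<T^\nl_{\min}$ and $0<T_2<T^\nl_{\max}$,
\[
\lim_{m_\sigma,m_\omega\to\infty}\|\Gamma-\Gamma_\nl\|_{\cC([-T_1,T_2],\gH^s)}=0 .
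\]
\end{theorem}

This contains \cite[Theorem~2]{LLRS}, where $\Gamma_\ini\geq0$ and the convergence is in $\gH^{s'}$ for $s'<s$.

\subsection{Heuristics}

We take two ideas from~\cite{LLRS}. The first is to use the unknown $\phi-\rho(\Psi)$ and to note that no second derivatives of $\Psi$ survive in $(\partial_t^2-\Delta)\rho(\Psi)$. The second is to exploit the oscillations of this unknown by integrating by parts in time. Both computations are carried out below.

In~\cite{LLRS}, convergence is proved in a weaker norm than the one that has to be bounded. The gap is closed by Kato-Ponce inequalities, refined blow-up criteria and a continuity argument involving two levels of regularity. The fields are also split into small and oscillating parts, which are estimated separately. The scheme is then repeated for density matrices, with new tame estimates that rely on positivity. The following observations make these steps unnecessary.

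First, $\phi-\rho(\Psi)$ is the real part of a function $z$ that solves $\partial_tz=-i\Lambda z+N(\Psi,z)$, with $\Lambda\geq\mu$ and $N$ \emph{affine in $z$}. A bound on $\Psi$ therefore bounds $z$. The equation itself then shows that $\int_0^tz=O(\mu^{-1})$, so no splitting is needed. One near-identity change of unknown, as in classical averaging theory~\cite{BM}, gives $\Psi-\Psi_\nl=O(\mu^{-1})$ in $H^{s-1}$.

Second, the system for $(\Psi,z)$ is translation invariant, and its nonlinearity is locally Lipschitz uniformly in the masses. Comparing a solution with its own translates shows that its high frequencies are uniformly small in $H^s$. This restores the missing derivative, so the continuity argument can be run on $\|\Psi\|_{H^s}$ alone. Moduli of continuity that are uniform in a singular parameter are obtained in this way in the theory of conservation laws, going back to Kruzhkov~\cite{Kru}.

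Finally, we write $\Gamma=\Psi\Sigma\Psi^*$ with $\Sigma$ fixed and $\jn^s\Psi\in\gS^4$, and the one-body proof applies to the operator $\Psi$. This is a variant of the familiar passage from a density matrix to its orbitals, see e.g.~\cite{FK}. The $\gS^4$-norm of a square root also appears in the proof of \cite[Lemma~3.1]{LLRS}.

\section{The one-body case}\label{sec:one}

We write $X^r=H^r(\R^3,\C^4)$ for the spaces of spinors and $H^r$ for those of the fields. Both norms are denoted by $\|\cdot\|_r$. Let $\tau_hf=f(\cdot-h)$ and $L=-\bm\alpha\cdot\nabla$, so that $-iD=L-i\beta m$ and $L^2=\Delta$. Recall the product rule
\begin{equation}\label{eq:product}
\|fg\|_r\leq C\|f\|_{r'}\|g\|_r,\qquad r'>\tfrac32,\quad 0\leq r\leq r'.
\end{equation}
With Section~\ref{sec:many} in mind, we record the only properties of the Banach spaces $X^r$, $r\geq0$, that will be used.
\begin{enumerate}[label=(X\arabic*)]
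\item\label{X1} A bounded operator from $H^r(\R^3,\C^4)$ to $H^{r'}(\R^3,\C^4)$ acts from $X^r$ to $X^{r'}$ with no larger norm. The groups $\tau_h$, $e^{tL}$ and $e^{-itD}$ are isometric and strongly continuous on $X^r$.
\item\label{X2} We have $\rho(\Psi)=B(\Psi,\Psi)$, where $B$ is a symmetric, real-bilinear map into $\R^5$-valued functions. It commutes with translations, it is bounded from $X^{r'}\times X^r$ to $H^r$ for $r,r'$ as in~\eqref{eq:product}, and $\partial_kB(u,v)=B(\partial_ku,v)+B(u,\partial_kv)$ for $u,v\in X^{s-1}$.
\end{enumerate}
Here \ref{X1} is obvious, and \ref{X2} holds with $B(u,v)=(\re\langle u,A_\nu v\rangle_{\C^4})_\nu$. By~\eqref{eq:product} and \ref{X1}, $\|W(\phi)u\|_r\leq C\|\phi\|_r\|u\|_r$ for $r\in\{s-1,s\}$.

\subsection{Well-posedness and uniform estimates}\label{sec:wp}

We use the basic existence theorem for semilinear equations \cite[Chapter~6, Theorem~1.4]{Pazy}: if $\mathcal A$ generates a strongly continuous group on a Banach space $Y$, and $f:Y\to Y$ is Lipschitz on bounded sets, then $\partial_tu=\mathcal Au+f(u)$ has, for each initial value, a unique maximal continuous solution in the sense of Duhamel's formula. Its norm is unbounded near any finite endpoint of the interval of existence.

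This applies to~\eqref{eq:nld} in $X^s$, and to~\eqref{eq:dkg} with $(\Psi,\phi,\partial_t\phi)\in X^s\times H^s\times H^{s-1}$. The solutions satisfy $\Psi,\Psi_\nl\in\cC^1(X^{s-1})$ and $\phi\in\cC^1(H^{s-1})\cap\cC^2(H^{s-2})$, and the equations hold in these spaces. For fixed masses, Duhamel's formula bounds $(\phi,\partial_t\phi)$ on any bounded interval on which $\|\Psi\|_s$ is bounded. Hence
\begin{equation}\label{eq:blowup}
T_{\max}<\infty\quad\Longrightarrow\quad\sup_{0\leq t<T_{\max}}\|\Psi(t)\|_s=\infty .
\end{equation}

From now on $\mu\geq1$. The operator $\Lambda=(M^2-\Delta)^{1/2}$ preserves real functions, $e^{-it\Lambda}$ is unitary on $H^s$, and
\begin{equation}\label{eq:Lambda}
\|\Lambda^{-1}\|_{H^{s-1}\to H^s}\leq1,\qquad\|\Lambda^{-1}\|_{H^s\to H^s}\leq\mu^{-1}.
\end{equation}
Given a solution of~\eqref{eq:dkg}, we define $z\in\cC(H^s)\cap\cC^1(H^{s-1})$, with values in $\C^5$, by
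\[
z=\eta+i\Lambda^{-1}\pi,\qquad\eta=\phi-\rho(\Psi),\qquad\pi=\partial_t\phi-2B(\Psi,L\Psi).
\]
The next lemma is a first-order form of the cancellation found in \cite[Lemma~2.2]{LLRS}.

\begin{lemma}\label{lem:reduced}
The pair $(\Psi,z)$ solves
\begin{equation}\label{eq:reduced}
\partial_t\Psi=L\Psi+G(\Psi,z),\qquad\partial_tz=-i\Lambda z+N(\Psi,z),
\end{equation}
where $G(\Psi,z)=-i\big(\beta m+W(\rho(\Psi)+\re z)\big)\Psi$. The map $(G,N)$ from $X^s\times H^s$ to itself commutes with translations. Uniformly in the masses, it is Lipschitz on bounded sets and satisfies
\begin{equation}\label{eq:affine}
\|G(\Psi,z)\|_s+\|N(\Psi,z)\|_s\leq C_R(1+\|z\|_s)\qquad\text{if }\|\Psi\|_s\leq R .
\end{equation}
\end{lemma}

\begin{proof}
The first equation holds because $\phi=\rho(\Psi)+\re z$. Using it, together with \ref{X2} and $L^2=\Delta$, we compute in $H^{s-2}$
\begin{align*}
\partial_t\rho(\Psi)&=2B(\Psi,L\Psi)+Q,\qquad Q:=2B(\Psi,G),\\
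\partial_t\,2B(\Psi,L\Psi)&=2B(\Psi,\Delta\Psi)+2B(\Psi,LG)+2B(L\Psi+G,L\Psi),\\
\Delta\rho(\Psi)&=2B(\Psi,\Delta\Psi)+2\textstyle\sum_kB(\partial_k\Psi,\partial_k\Psi).
\end{align*}
The last two lines differ by
\[
P:=2B(\Psi,LG)+2B(L\Psi+G,L\Psi)-2\textstyle\sum_kB(\partial_k\Psi,\partial_k\Psi).
\]
Since $\partial_t^2\phi=\Delta\phi-M^2\eta$, it follows that
\[
\partial_t\eta=\pi-Q,\qquad\partial_t\pi=-\Lambda^2\eta-P .
\]
This is the second equation in~\eqref{eq:reduced}, with $N=-Q-i\Lambda^{-1}P$.

Now $G$, $Q$ and $P$ are finite sums of real-multilinear expressions in $(\Psi,z)\in X^s\times H^s$. They commute with translations, do not involve $M$, and contain $z$ at most once. As $s-1>\frac32$, these multilinear maps are bounded with values in $X^s$, $H^s$ and $H^{s-1}$, respectively. The claims now follow from the first bound in~\eqref{eq:Lambda}.
\end{proof}

Fix $0<T<T^\nl_{\max}$ and set $R=1+\max_{[0,T]}\|\Psi_\nl\|_s$. We work on an interval $[0,t_0]$ such that
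\begin{equation}\label{eq:hyp}
t_0\leq T,\qquad t_0<T_{\max},\qquad\|\Psi(t)\|_s\leq R\quad\text{for }0\leq t\leq t_0 .
\end{equation}
Constants $C$ may depend on $s,m,\gamma_\sigma,\gamma_\omega,T,R$ and the initial data, but not on $t_0$, $m_\sigma$ or $m_\omega$. Note that $\eta(0)\in H^s$ and $\pi(0)\in H^{s-1}$ are independent of the masses. The same is therefore true of
\[
\varepsilon(h)=\|(\tau_h-1)\Psi_\ini\|_s+\|(\tau_h-1)\eta(0)\|_s+\|(\tau_h-1)\pi(0)\|_{s-1},
\]
which tends to zero as $h\to0$.

\begin{lemma}\label{lem:uniform}
Assume~\eqref{eq:hyp}. Then, for $t\in[0,t_0]$ and $h\in\R^3$,
\[
\|z(t)\|_s\leq C,\qquad\|(\tau_h-1)\Psi(t)\|_s\leq C\varepsilon(h).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:Lambda}, $\|z(0)\|_s\leq C$. Duhamel's formula and~\eqref{eq:affine} give
\[
\|z(t)\|_s\leq C+C_R\int_0^t(1+\|z(t')\|_s)\dd t',
\]
and the first bound follows from Gronwall's lemma.

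Thus $(\Psi,z)$ stays in a fixed ball of $X^s\times H^s$. Its translate $(\tau_h\Psi,\tau_hz)$ solves~\eqref{eq:reduced} as well and stays in the same ball. By the Lipschitz bound, the distance $d=\|(\tau_h-1)\Psi\|_s+\|(\tau_h-1)z\|_s$ between these two solutions satisfies $d(t)\leq d(0)+C\int_0^td$. Since $d(0)\leq\varepsilon(h)$ by~\eqref{eq:Lambda}, Gronwall's lemma gives the second bound.
\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:weak}
Assume~\eqref{eq:hyp}. Then $\|\Psi(t)-\Psi_\nl(t)\|_{s-1}\leq C\mu^{-1}$ for $t\in[0,t_0]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:uniform} and~\eqref{eq:affine}, the norms $\|z\|_s$, $\|N\|_s$ and $\|\partial_t\Psi\|_{s-1}$ are at most $C$. Integrating the equation for $z$, we find
\[
\int_0^tz\dd t'=i\Lambda^{-1}\Big(z(t)-z(0)-\int_0^tN\dd t'\Big).
\]
Hence $E(t)=\int_0^t\re z\dd t'$ satisfies $\|E(t)\|_s\leq C\mu^{-1}$, by~\eqref{eq:Lambda}.

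Let $F(u)=G(u,0)$, a polynomial map that is Lipschitz on bounded subsets of $X^{s-1}$. The two Dirac equations read
\[
\partial_t\Psi=L\Psi+F(\Psi)-iW(\partial_tE)\Psi,\qquad\partial_t\Psi_\nl=L\Psi_\nl+F(\Psi_\nl).
\]
Therefore $v=\Psi-\Psi_\nl+iW(E)\Psi$ vanishes at $t=0$ and solves
\[
\partial_tv=Lv+F(\Psi)-F(\Psi_\nl)+iW(E)\partial_t\Psi-iL\big(W(E)\Psi\big).
\]
The last two terms, and $W(E)\Psi$ itself, are bounded by $C\mu^{-1}$ in $X^{s-1}$. Duhamel's formula for $v$ thus gives
\[
\|\Psi(t)-\Psi_\nl(t)\|_{s-1}\leq C\mu^{-1}+C\int_0^t\|\Psi(t')-\Psi_\nl(t')\|_{s-1}\dd t',
\]
and we conclude by Gronwall's lemma.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:one}}

Let $\chi\geq0$ be a smooth function of integral one, supported in the unit ball. For $0<\delta\leq1$, the mollifier $K_\delta=\int\chi(y)\tau_{\delta y}\dd y$ is a Fourier multiplier whose symbol is bounded by $C(1+\delta|\xi|)^{-1}$. It therefore maps $X^{s-1}$ to $X^s$ with norm at most $C\delta^{-1}$. Writing $w=(w-K_\delta w)+K_\delta w$, we obtain
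\begin{equation}\label{eq:mollify}
\|w\|_s\leq\sup_{|h|\leq\delta}\|(\tau_h-1)w\|_s+C\delta^{-1}\|w\|_{s-1},\qquad w\in X^s .
\end{equation}
Assume~\eqref{eq:hyp}, and take $w=\Psi(t)-\Psi_\nl(t)$ and $\delta=\mu^{-1/2}$. Lemma~\ref{lem:uniform} and Proposition~\ref{prop:weak} yield
\begin{equation}\label{eq:strong}
\max_{[0,t_0]}\|\Psi-\Psi_\nl\|_s\leq\kappa(\mu):=C\mu^{-1/2}+\sup_{|h|\leq\mu^{-1/2}}\Big(C\varepsilon(h)+\max_{[0,T]}\|(\tau_h-1)\Psi_\nl\|_s\Big).
\end{equation}
Since $\Psi_\nl([0,T])$ is compact in $X^s$, we have $\kappa(\mu)\to0$ as $\mu\to\infty$.

Let $\mu$ be so large that $\kappa(\mu)<1$. Initially $\|\Psi\|_s\leq R-1$. If $\|\Psi\|_s$ reached the value $R$ in $[0,T]\cap[0,T_{\max})$, then~\eqref{eq:hyp} would hold with $t_0$ the first such time, and~\eqref{eq:strong} would give $\|\Psi(t_0)\|_s\leq R-1+\kappa(\mu)<R$, a contradiction. So $\|\Psi\|_s<R$ throughout this set, and $T_{\max}>T$ by~\eqref{eq:blowup}. Consequently \eqref{eq:hyp} and~\eqref{eq:strong} hold with $t_0=T$.

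As $T<T^\nl_{\max}$ was arbitrary, this proves the theorem for positive times. All the groups involved are isometric in both time directions, so the same proof applies to negative times. \qed

\begin{remark}\label{rk:rate}
For large $\mu$, Proposition~\ref{prop:weak} holds on all of $[-T_1,T_2]$. The error in $H^{s'}$ is thus $O(\mu^{-1})$ for $s'\leq s-1$ and, by interpolation with~\eqref{eq:strong}, $o(\mu^{s'-s})$ for $s-1<s'\leq s$.
\end{remark}

\section{The many-body case}\label{sec:many}

\subsection{Functional setting}

We use three standard facts on Schatten classes~\cite{Simon}: $\gS^p$ is a normed two-sided ideal in the bounded operators, finite-rank operators are dense in it for $p<\infty$, and $\|ab\|_{\gS^2}\leq\|a\|_{\gS^4}\|b\|_{\gS^4}$.

In this section $X^r$ denotes the Banach space of bounded operators $u$ on $L^2(\R^3,\C^4)$ with
\[
\|u\|_r:=\|\jn^ru\|_{\gS^4}<\infty .
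\]
Operators on spinors act on $X^r$ by composition on the left. Property \ref{X1} follows from the ideal property and, for the strong continuity, from the density of finite-rank operators.

The operator $\Theta=\jn^s\Gamma_\ini\jn^s$ is self-adjoint and Hilbert-Schmidt. Setting
\[
\Sigma=\operatorname{sgn}\Theta,\qquad\Psi_\ini=\jn^{-s}|\Theta|^{1/2}\in X^s,
\]
we have $\Gamma_\ini=\Psi_\ini\Sigma\Psi_\ini^*$. Since $\|\Sigma\|\leq1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\jn^{r'}u\Sigma v^*\jn^r\|_{\gS^2}\leq\|u\|_{r'}\|v\|_r .
\end{equation}

The following estimate on densities is proved like~\eqref{eq:product}. For $r=r'$ it is part of \cite[Lemma~3.1]{LLRS}.

\begin{lemma}\label{lem:density}
For $r'>\frac32$ and $0\leq r\leq r'$ we have $\|\rho[K]\|_{H^r}\leq C\|\jn^{r'}K\jn^r\|_{\gS^2}$. Moreover, $B(u,v):=\re\rho[u\Sigma v^*]$ and $\rho(\Psi):=\rho[\Psi\Sigma\Psi^*]$ satisfy \ref{X2}.
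\end{lemma}

\begin{proof}
Let $\widehat K(p,q)$ be the kernel of $K$ in Fourier variables. The diagonal $K(x,x)$ is the function with Fourier transform
\begin{equation}\label{eq:diag}
\xi\longmapsto(2\pi)^{-3/2}\int_{\R^3}\widehat K(p,p-\xi)\dd p .
\end{equation}
By the Cauchy-Schwarz inequality in $p$, the estimate follows once we know that
\[
\sup_{\xi\in\R^3}\int_{\R^3}\frac{\langle\xi\rangle^{2r}}{\langle p\rangle^{2r'}\langle p-\xi\rangle^{2r}}\dd p<\infty .
\]
Since $\langle\xi\rangle\leq2\max\{\langle p\rangle,\langle p-\xi\rangle\}$ and $r\leq r'$, the integrand is at most $C(\langle p\rangle^{-2r'}+\langle p-\xi\rangle^{-2r'})$. This is integrable because $2r'>3$.

Together with~\eqref{eq:holder}, the estimate shows that $B$ is bounded. As $\Sigma$ and the $A_\nu$ are self-adjoint, $\rho[v\Sigma u^*]$ is the complex conjugate of $\rho[u\Sigma v^*]$. Hence $B$ is symmetric and $B(\Psi,\Psi)=\rho(\Psi)$. Let $K=u\Sigma v^*$. The operators $(\tau_hu)\Sigma(\tau_hv)^*$ and $(\partial_ku)\Sigma v^*+u\Sigma(\partial_kv)^*$ have Fourier kernels $e^{-ih\cdot(p-q)}\widehat K(p,q)$ and $i(p_k-q_k)\widehat K(p,q)$. By~\eqref{eq:diag}, $B$ commutes with translations and obeys the Leibniz rule.
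\end{proof}

All of Section~\ref{sec:one} therefore applies to~\eqref{eq:dkg} and~\eqref{eq:nld} with this new meaning of $X^r$ and $\rho$.

\subsection{Well-posedness}

By~\eqref{eq:product} and the ideal property, $\|[W(\phi),\Gamma]\|_{\gH^s}\leq C\|\phi\|_s\|\Gamma\|_{\gH^s}$. By Lemma~\ref{lem:density}, $\|\rho[\Gamma]\|_s\leq C\|\Gamma\|_{\gH^s}$. The existence theorem of Section~\ref{sec:wp}, applied with $\Gamma$ in the self-adjoint part of $\gH^s$, thus provides the unique maximal solutions of~\eqref{eq:dkg-mb} and~\eqref{eq:nld-mb}.

\begin{lemma}\label{lem:factor}
Let $I$ be an interval containing $0$. A pair $(\Gamma,\phi)$ solves~\eqref{eq:dkg-mb} on $I$ with $\Gamma(0)=\Gamma_\ini$ if and only if $\Gamma=\Psi\Sigma\Psi^*$, where $\Psi\in\cC(I,X^s)$ and $(\Psi,\phi)$ solves~\eqref{eq:dkg} with $\Psi(0)=\Psi_\ini$. The solutions of~\eqref{eq:nld-mb} and~\eqref{eq:nld} are related in the same way.
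\end{lemma}

\begin{proof}
Take first any real $\phi\in\cC(I,H^s)$. By Picard iteration, the linear equations
\[
i\partial_t\Psi=(D+W(\phi))\Psi,\qquad i\partial_t\Gamma=[D+W(\phi),\Gamma],
\]
with data $\Psi_\ini$ and $\Gamma_\ini$, have unique solutions in $\cC(I,X^s)$ and $\cC(I,\gH^s)$. The function $u=e^{itD}\Psi$ belongs to $\cC^1(I,X^s)$ and satisfies $i\partial_tu=\widetilde Wu$, where $\widetilde W=e^{itD}W(\phi)e^{-itD}$ is self-adjoint. By~\eqref{eq:holder}, $u\Sigma u^*\in\cC^1(I,\gH^s)$ and $i\partial_t(u\Sigma u^*)=[\widetilde W,u\Sigma u^*]$. Uniqueness gives $\Gamma=\Psi\Sigma\Psi^*$, and in particular $\rho[\Gamma]=\rho(\Psi)$.

Each nonlinear problem consists of one of these linear equations and a relation between $\phi$ and the source, namely the Klein-Gordon equation or equality. Since the two sources coincide, the lemma follows.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:many}}

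By Lemma~\ref{lem:factor}, $\Gamma=\Psi\Sigma\Psi^*$ and $\Gamma_\nl=\Psi_\nl\Sigma\Psi_\nl^*$, where $\Psi$ and $\Psi_\nl$ have the same maximal intervals of existence as $\Gamma$ and $\Gamma_\nl$. The proof of Theorem~\ref{thm:one} gives~\eqref{eq:lifespan} and $\Psi\to\Psi_\nl$ in $\cC([-T_1,T_2],X^s)$. It remains to note that, by~\eqref{eq:holder},
\begin{equation}\label{eq:transfer}
\|\Gamma-\Gamma_\nl\|_{\gH^r}\leq\big(\|\Psi\|_r+\|\Psi_\nl\|_r\big)\|\Psi-\Psi_\nl\|_r,\qquad0\leq r\leq s,
\end{equation}
and to take $r=s$. \qed

\begin{remark}
Using~\eqref{eq:transfer} with $r=s-1$ and interpolating, we see that the rates of Remark~\ref{rk:rate} also hold for $\Gamma-\Gamma_\nl$ in $\gH^{s'}$.
\end{remark}

\end{document}
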